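\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newcommand{\E}{\mathrm{E}}
\newcommand{\snr}{\mathit{snr}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\br}{\bm{r}}
\newcommand{\bs}{\bm{s}}
\newcommand{\be}{\bm{e}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bY}{\bm{Y}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Maximum Achievable Rate of AMP in Coded Systems}
\author{Claude}
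\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest rate at which approximate message passing (AMP) can decode a coded large random matrix system, for every input distribution, load and signal-to-noise ratio (SNR). Liu, Liang, Ma and Ping showed that AMP reaches the constrained capacity if its state evolution is valid, has a unique fixed point, and is matched by a code. We assume none of these. The maximum rate is given by a single-letter area formula. Concatenated superposition codes attain it with a constant number of AMP iterations. Above it, every receiver that uses $o(N)$ matrix--vector products at block length $N$ fails with probability tending to one. For a finite constellation, this rate equals the constrained capacity at every SNR if and only if the load is at most an explicit threshold, about $1.475$ for QPSK. At any larger load, the conjectured matching codes do not exist on an interval of SNRs where the fixed point is unique. For QPSK we evaluate the maximum rate explicitly. We also prove state evolution for a posteriori probability decoding of binary linear codes.
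\end{abstract}

\section{Introduction}
\subsection{Coded Large Random Matrix Systems and AMP}
A large random matrix system (LRMS) is the channel
\begin{equation}\label{eq:sys}
\by=\bA\bx+\bm n .
\end{equation}
The $M\times N$ matrix $\bA$ has independent and identically distributed (IID) $\CN(0,1/M)$ entries and is known only to the receiver. The noise is $\bm n\sim\CN(\bm 0,\sigma^2\bm I)$, and $N/M\to\beta\in(0,\infty)$. The input $\bx$ is a codeword whose symbols follow a prescribed distribution $P_X$.

Approximate message passing (AMP) \cite{DMM} alternates between a linear detector (LD) and a non-linear detector (NLD). In a coded system the NLD is an a posteriori probability (APP) decoder. The main theorem of Liu, Liang, Ma and Ping \cite{LLMP} states that the rate of this receiver approaches the constrained capacity $C$ under three hypotheses:
\begin{itemize}
\item[H1.] The un-coded state evolution (SE) has exactly one fixed point.
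\item[H2.] SE remains valid when the NLD is an APP decoder.
\item[H3.] There are codes whose minimum mean square error (MMSE) curves converge to a certain target curve.
\end{itemize}
They prove H3 for Gaussian signaling, conjecture it for other inputs, and leave H2 open.

\subsection{Contributions of this Paper}
\begin{itemize}
\item We find the maximum achievable rate $R^*$ of AMP for all $P_X$, $\beta$ and $\sigma^2$, without H1--H3 (Theorem~\ref{th:main}). The converse is a strong one. It covers every receiver that accesses $\bA$ through $o(N)$ matrix--vector products, whatever else it computes.
\item We settle the matching conjecture (Theorem~\ref{th:cap}). For a finite constellation, $R^*=C$ at every SNR exactly when $\beta\le\beta_c$, with $\beta_c$ given in \eqref{eq:betac}. For each $\beta>\beta_c$ there are SNRs at which H1 holds and H3 is false.
\item For quadrature phase shift keying (QPSK), we express $R^*$ as an explicit integral and characterize all pairs $(\beta,\sigma^2)$ with $R^*=C$ (Theorem~\ref{th:qpsk}).
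\item We prove H2 for the codes that achieve $R^*$. We also prove it for arbitrary binary linear codes with QPSK, outside a countable set of SNRs (Theorem~\ref{th:se} and Proposition~\ref{pr:reg}).
\end{itemize}

\subsection{Connection to Existing Works}
The area argument and the matching principle are those of \cite{LLMP}. They were extended to orthogonal AMP and wider matrix ensembles in \cite{LLP,RM}, again conditionally on a unique fixed point and on matched coding. Sparse regression codes reach Gaussian capacity with AMP-type decoding \cite{RGV,RHV,Yan}, but they do not treat a prescribed constellation at a prescribed load.

Our SE proof uses the conditioning technique of \cite{Bol,BM}. SE is known for uniformly Lipschitz non-separable NLDs \cite{BMN}; see \cite{Kunde} for complex signals and \cite{Cakmak} for orthogonal AMP under concentration assumptions on the NLD. APP decoders of long codes need not be uniformly Lipschitz. We replace this property by concentration of the overlap, obtained from a free-energy argument of the kind used for spin glasses.

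For IID signals, AMP is optimal among Lipschitz first-order methods with a fixed number of iterations \cite{CMW,MW}. In the spiked Wigner model it is optimal, under a stability condition, among polynomials of degree $o(N)$ \cite{FJSW}. The matrix--vector query model was used for principal component analysis in \cite{SER}. Our converse is in that model, and it allows arbitrary codebooks and arbitrary measurable processing. One of its steps is a change of measure in the spirit of \cite{TW}.

Bustin and Shamai \cite{BS} showed that superposition codes maximize the rate under MMSE constraints when only the input power is restricted. Our formula solves the analogous problem for a fixed input distribution, using the methods of the degraded broadcast channel \cite{EK}. The outer code follows Forney \cite{Forney}. The extremal property behind the QPSK formula is an MMSE analogue of Mrs.\ Gerber's lemma \cite{WZ}. The threshold $\beta_c$ appears in \cite{Jeon} as a threshold for un-coded detection.

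\subsection{Notations}
Rates are in nats per transmitted symbol, and $\snr=\sigma^{-2}$. The variable $X\sim P_X$ is complex and non-constant, with $\E|X|^2=1$. We write $Z$ and $\bz$ for standard complex Gaussian noise independent of the other variables, and $\mmse$ for the mean square error of the conditional mean. The empirical distribution of the entries of $\bx$ is $\hat P_{\bx}$, and $W_2$ is the quadratic Wasserstein distance. For an orthogonal projection $\bP$, put $\bP^\perp=\bm I-\bP$. For random vectors, $\bm a\simeq\bm b$ means $\|\bm a-\bm b\|=o_P(\sqrt N)$. For random scalars, $a\approx b$ means $a-b=o_P(N)$.

\subsection{Paper Outline}
Section II collects known facts. Section III states the results, and the appendices prove them.

\section{Preliminaries}
\subsection{Area Property for the AWGN Channel}
A code $\cC$ is a finite subset of $\mathbb C^N$ with rate $N^{-1}\log|\cC|$. For $\bx$ uniform on $\cC$, let
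\begin{align*}
\omega(\rho)&=\mmse(X\mid\sqrt\rho X+Z),\\
\omega_\cC(\rho)&=N^{-1}\mmse(\bx\mid\sqrt\rho\,\bx+\bz).
\end{align*}
The function $\omega$ is smooth and strictly decreasing on $(0,\infty)$, and $0<\omega(\rho)\le\min\{1,1/\rho\}$ \cite{GWSV}. The I-MMSE relation \cite{GSV} for the additive white Gaussian noise (AWGN) channel reads
\begin{equation}\label{eq:immse}
I_\cC(\rho)\equiv I(\bx;\sqrt\rho\,\bx+\bz)=N\int_0^\rho\omega_\cC(s)\,ds .
\end{equation}
It holds for any input of finite power, also conditionally on side information independent of the noise.

We realize all SNRs on one \emph{observation path} $\bY_\rho=\rho\bx+\bm B_\rho$, where $\bm B$ is a standard complex Brownian motion. The path up to time $\rho$ has $\bY_\rho$ as a sufficient statistic, and it is equivalent to $\sqrt\rho\,\bx+\bz$.

We also use the continuity bound
\begin{multline}\label{eq:lip}
\big|I(X;\sqrt\rho X+Z\mid U)-I(X';\sqrt\rho X'+Z\mid U)\big|\\
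\le2\big(\rho\,\E|X-X'|^2\big)^{1/2}.
\end{multline}
To see it, put $X_\theta=X+\theta(X'-X)$. By the gradient formula of \cite{PV}, the $\theta$-derivative of the mutual information is $2\rho\,\RE\E[(X_\theta-\hat X_\theta)^*(X'-X)]$, where $\hat X_\theta$ is the conditional mean. Now apply Cauchy--Schwarz and $\mmse\le1/\rho$.

\subsection{LRMS Capacity}
The transfer function of the LD and its inverse are
\[
\phi(v)=\frac1{\beta v+\sigma^2},\qquad
\psi(\rho)=\frac1\beta\Big(\frac1\rho-\sigma^2\Big)^{+}.
\]
A \emph{fixed point} is a solution of $\omega(\rho)=\psi(\rho)$. Let
\begin{equation}\label{eq:C}
C=\min_{0<\rho\le\snr}\Big\{\int_0^\rho\omega+\int_\rho^{\snr}\psi\Big\}.
\end{equation}
This is the formula for the constrained capacity established in \cite{RP,BKMMZ} for real systems and used for \eqref{eq:sys} in \cite{LLMP}. We take \eqref{eq:C} as the definition of $C$; no proof below uses its interpretation as a mutual information.

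The target curve in H3 is $\omega^*=\min\{\omega,\psi\}$. Clearly $\int_0^{\snr}\omega^*\le C$, with equality under H1.

\subsection{Overview of AMP}
Starting from $\bs^0=\bm0$, $\be^{-1}=\bm0$ and $b_0=0$, AMP computes
\begin{subequations}\label{eq:amp}
\begin{align}
\text{LD:}\quad&\be^t=\by-\bA\bs^t+b_t\be^{t-1},\quad \br^t=\bs^t+\bA^\HH\be^t,\\
\text{NLD:}\quad&\bs^{t+1}=\E\{\bx\mid\bx+\rho_t^{-1/2}\bz=\br^t\}.
\end{align}
\end{subequations}
The Onsager coefficient $b_{t+1}$ is $\beta\rho_t$ times the posterior variance per symbol in the NLD step. This is the receiver of \cite{LLMP}, written with the residual $\be^t$. For a sequence of codes with $\omega_\cC\to\bar\omega$ pointwise and average power tending to $v_0>0$, the parameters $\rho_t$ come from the SE recursion
\begin{equation}\label{eq:se}
\rho_t=\phi(v_t),\qquad v_{t+1}=\bar\omega(\rho_t).
\end{equation}
Since $v_1\le v_0$, the sequence $v_t$ is non-increasing.

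\subsection{Two Gaussian Facts}
\begin{lemma}[Conditioning \cite{Bol,BM}]\label{le:cond}
Let $\bG$ have IID $\CN(0,1/M)$ entries. Suppose that products $\bG\bu$ and $\bG^\HH\bw$ are revealed one at a time. Each vector $\bu$ or $\bw$ may depend measurably on the earlier products and on variables independent of $\bG$. Let $\bP$ and $\bQ$ project onto the spans of the $\bu$'s and of the $\bw$'s. Given everything revealed, $\bQ^\perp\bG\bP^\perp$ has the law of $\bQ^\perp\bG'\bP^\perp$, where $\bG'$ is an independent copy of $\bG$.
\end{lemma}

Indeed, each product reveals a component of the remaining Gaussian block that is orthogonal to the next remaining block.

The second fact is Gaussian concentration: a $K$-Lipschitz function $F$ of $\bz$ satisfies $\Pr(|F-\E F|>u)\le2e^{-u^2/2K^2}$. In particular, conditioning on an event of probability at least $e^{-\kappa}$ changes $\E F$ by $O(K\sqrt{\kappa+1})$.

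\section{Maximum Achievable Rate of AMP}
\subsection{State Evolution for Coded Systems}
\begin{definition}
Consider a sequence of codes with $\|\bx\|^2\le2N$ and $\omega_\cC\to\bar\omega$. Let $\bx'$ be drawn from the posterior distribution given $\sqrt\rho\,\bx+\bz$, and let $q=v_0-\bar\omega(\rho)$. The sequence is \emph{regular at $\rho$} if for each $\epsilon>0$ the event
\begin{equation}\label{eq:bad}
\Big|\frac{\|\bx\|^2}N-v_0\Big|>\epsilon\quad\text{or}\quad\Big|\frac{\RE\bx^\HH\bx'}N-q\Big|>\epsilon
\end{equation}
has probability at most $e^{-cN}$, for some $c>0$ and all large $N$.
\end{definition}

A \emph{group code} is the orbit of a vector of squared norm $N$ under a finite group of real-linear isometries of $\mathbb C^N$. Every binary linear code with Gray-mapped QPSK is a group code.

\begin{proposition}\label{pr:reg}
\emph{(a)} The Cartesian powers of a fixed code with power at most $2$ in each codeword are regular at every $\rho>0$.
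\emph{(b)} Group codes with $\omega_\cC\to\bar\omega$ are regular at every continuity point $\rho>0$ of $\bar\omega$.
\end{proposition}

\begin{theorem}[State Evolution]\label{th:se}
Suppose that the codes are regular at $\rho_0,\dots,\rho_t$. On an enlarged probability space there is a standard Gaussian $\bz$, independent of $\bx$, such that $\br^t\simeq\bx+\rho_t^{-1/2}\bz$. Moreover, $\|\bs^{t+1}-\bx\|^2/N\to v_{t+1}$ in probability.
\end{theorem}
\begin{IEEEproof}
Both statements are proved in Appendix~\ref{ap:se}.
\end{IEEEproof}

The limit $\bar\omega$ always exists along a subsequence, and it has countably many discontinuities. Each $\rho_t$ is strictly increasing in $\snr$. Hence H2 holds for group codes, at every iteration, for all but countably many values of $\snr$.

\subsection{Layerings and the Maximum Rate}
The matching principle asks for an MMSE curve close to $\omega^*$. The next definition describes the curves that codes can have.

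\begin{definition}
A \emph{layering} $\Lambda$ consists of thresholds $0=\gamma_0<\gamma_1<\dots<\gamma_L$ and variables $U_0,\dots,U_{L-1}$, with values in standard Borel spaces, jointly distributed with $X$. Put $U_L=X$ and $U^l=(U_0,\dots,U_l)$. Define
\[
\omega_\Lambda(\rho)=\mmse(X\mid U^l,\sqrt\rho X+Z),\quad\gamma_l\le\rho<\gamma_{l+1},
\]
and $\omega_\Lambda(\rho)=0$ for $\rho\ge\gamma_L$. The layering is \emph{feasible} if $\omega_\Lambda\le\psi$ on $(0,\infty)$.
\end{definition}

The function $\omega_\Lambda$ is non-increasing and at most $\omega$. By the I-MMSE relation and the chain rule, its area is
\begin{equation}\label{eq:RL}
R(\Lambda)\equiv\int_0^\infty\!\omega_\Lambda=\sum_{l=1}^LI(U_l;\sqrt{\gamma_l}X+Z\mid U^{l-1}).
\end{equation}
Define
\begin{equation}\label{eq:Rstar}
R^*=\sup\{R(\Lambda):\Lambda\text{ feasible}\}.
\end{equation}
Then
\begin{equation}\label{eq:chain}
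R^*\le\int_0^{\snr}\omega^*\le C .
\end{equation}

A \emph{$T$-query receiver} knows $\by$ and the code. It obtains at most $T$ products $\bA\bu$ or $\bA^\HH\bw$, for vectors chosen adaptively and possibly at random, and then outputs a codeword. Its computation is otherwise unrestricted. AMP with any NLD and $t$ iterations is a $2t$-query receiver.

\begin{theorem}[Maximum Achievable Rate]\label{th:main}
Let $P_X$, $\beta$ and $\snr$ be arbitrary.

\emph{(a)} Let $0<R<R^*$ and $\epsilon>0$. There are codes of lengths $N\to\infty$ and rate at least $R$, with symbols in the support of $P_X$ and $W_2(\hat P_{\bx},P_X)\le\epsilon$ for every codeword, for which the following receiver has block error probability tending to zero. It runs \eqref{eq:amp} with the APP decoder of an inner code for a number of iterations independent of $N$, and then decodes an outer code once. Encoding takes $O(N)$ operations and decoding takes $O(MN)$.

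\emph{(b)} Consider codes with $W_2(\hat P_{\bx},P_X)\to0$ in probability and $\liminf N^{-1}\log|\cC|>R^*$. If $T=o(N)$, the block error probability of every $T$-query receiver tends to one.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:ach} for (a) and Appendix~\ref{ap:conv} for (b).
\end{IEEEproof}

Letting $\epsilon\to0$ slowly in (a) gives codes and receivers of the kind considered in (b), so the two parts match. The last step of the converse is a statement about MMSE curves alone.

\begin{proposition}\label{pr:single}
Suppose that the law of a uniformly chosen symbol of a uniformly chosen codeword converges to $P_X$ in $W_2$. If $\limsup_N\omega_\cC(\rho)\le\psi(\rho)$ for $0<\rho\le\snr$, then $\limsup_N\int_0^{\snr}\omega_\cC\le R^*$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{ap:single}.
\end{IEEEproof}

\subsection{Capacity Optimality of AMP}
Let $\rho^*$ be the smallest fixed point, and put
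\begin{equation}\label{eq:betac}
\beta_c=\Big[\sup_{\rho>0}\rho^2|\omega'(\rho)|\Big]^{-1}.
\end{equation}

\begin{theorem}[Capacity Optimality]\label{th:cap}
\emph{(a)} For any $P_X$, we have $R^*=C$ if
\begin{equation}\label{eq:suff}
\beta|\omega'(s)|\le(\beta\omega(s)+\sigma^2)^2\quad\text{for all }s\ge\rho^*.
\end{equation}
This condition holds at every SNR if $\beta\le\beta_c$.

\emph{(b)} Let $P_X$ have finite support and let $\beta>\beta_c$. There is a non-empty open interval of SNRs on which the fixed point is unique and $R^*<C$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:cap}.
\end{IEEEproof}

We add some remarks on Theorem~\ref{th:cap}.
\begin{itemize}
\item For a finite constellation, AMP achieves $C$ at every SNR if and only if $\beta\le\beta_c$. The numerical values in \cite{Jeon} are $\beta_c=1.4752$ for QPSK, $1.4576$ for 8PSK and $0.9830$ for 16QAM.
\item On the interval in (b), H1 holds and so $\int_0^{\snr}\omega^*=C>R^*$. By Proposition~\ref{pr:single}, no sequence of codes with symbol distribution $P_X$ has $\omega_\cC\to\omega^*$. The conjecture H3 is therefore false there, whether or not SE holds.
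\item Gaussian signaling satisfies \eqref{eq:suff} for all $\beta$ and $\snr$. For $s\ge\rho^*$ the number $\beta+\sigma^2(1+s)$ exceeds both $\beta$ and $1$, so its square exceeds $\beta$.
\item QPSK satisfies \eqref{eq:suff} for all $\beta$ when $\snr\le4$, because $|\omega'|\le\omega$ and $(\beta\omega+\sigma^2)^2\ge4\beta\sigma^2\omega$.
\end{itemize}

\subsection{QPSK Signaling}
For $G\sim\mathcal N(0,1)$ and $0\le w\le1$, let
\begin{equation}\label{eq:f}
f(\rho,w)=e^{-\rho/2}\,\E\,\frac{w\cosh(\sqrt\rho G)}{1+w\sinh^2(\sqrt\rho G)} .
\end{equation}
This function is strictly increasing in $w$, and $f(\rho,1)=\omega(\rho)$ for uniform QPSK. Define $w(\rho)\in[0,1]$ by $f(\rho,w(\rho))=\omega^*(\rho)$.

\begin{theorem}[QPSK]\label{th:qpsk}
For uniform QPSK and all $\beta$ and $\snr$,
\begin{equation}\label{eq:qpsk}
R^*=\int_0^{\snr}f\Big(\rho,\min_{0<s\le\rho}w(s)\Big)\,d\rho .
\end{equation}
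In particular, $R^*=C$ if and only if $w(\cdot)$ is non-increasing on $(0,\snr]$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:qpsk}.
\end{IEEEproof}

\section{Conclusion}
The maximum rate of AMP in a coded LRMS is the largest area under a feasible layered MMSE curve. It can be smaller than the constrained capacity even when the fixed point is unique, because a layer decoded at a low SNR continues to reduce the MMSE at all higher SNRs.

Three limitations remain. The inner codes are obtained by random coding, so the constants in the complexity bound may be large. Theorem~\ref{th:se} concerns exact APP decoding rather than sum-product decoding. Finally, the converse counts matrix--vector products, and it does not exclude polynomial-time receivers that process $\bA$ in other ways.

\appendices
\section{Proofs of Proposition \ref{pr:reg} and Theorem \ref{th:se}}\label{ap:se}
\subsection{Regular Codes}
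In case (a), $\|\bx\|^2$ and $\RE\bx^\HH\bx'$ are sums of IID bounded terms with means $Nv_0$ and $Nq$. Hoeffding's inequality applies.

In case (b), put $a=\sqrt\rho$ and, for $b>0$,
\[
F(b)=\log\frac1{|\cC|}\sum_{\bm c\in\cC}\exp\big(2a\,\RE\bm c^\HH(b\bx+\bz)\big).
\]
By the group symmetry, the law of $F(b)$ given $\bx$ does not depend on $\bx$. It is an $O(\sqrt N)$-Lipschitz function of $\bz$. Thus a deviation of order $N$ from $\E F(b)$ has exponentially small probability.

The relative entropy between the laws of $b\bx+\bz$ and $a\bx+\bz$ is non-negative. This gives $\E F(b)\le(a^2+b^2)N-I_\cC(b^2)$, with equality at $b=a$. By \eqref{eq:immse},
\[
\E[F(b)-F(a)]\le N\int_{a^2}^{b^2}(1-\omega_\cC).
\]
Take $b=a\pm\delta$. By continuity of $\bar\omega$ at $\rho$, the integral converges as $N\to\infty$ to $\pm2a\delta q+o(\delta)$.

Now $e^{F(b)-F(a)}$ is the posterior mean of $e^{\pm2a\delta\,\RE\bx^\HH\bx'}$ over $\bx'$. Choose $\delta$ so small that the $o(\delta)$ term is below $a\delta\epsilon/2$, and apply Markov's inequality. Outside an event of exponentially small probability, the posterior probability of $\pm(\RE\bx^\HH\bx'/N-q)>\epsilon$ is at most $e^{-a\delta\epsilon N}$. This proves regularity.

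\subsection{Stability of the APP Decoder}
\begin{lemma}\label{le:stab}
Let the codes be regular at $\rho$. Let $\eta$ be the APP decoder at SNR $\rho$, $\bar\br=\bx+\rho^{-1/2}\bz$ and $\bm m=\eta(\bar\br)$.

\emph{(a)} If $\br\simeq\bar\br$, then $\eta(\br)\simeq\bm m$, and the posterior variance per symbol at $\br$ tends to $\bar\omega(\rho)$ in probability.

\emph{(b)} We have $\|\bx-\bm m\|^2\approx N\bar\omega(\rho)$. Also $\bm f^\HH(\bx-\bm m)\approx0$ whenever $\|\bm f\|=O_P(\sqrt N)$ and $\bm f$ is conditionally independent of $\bx$ given $\bar\br$.
\end{lemma}
\begin{IEEEproof}
Let $\pi_{\br}$ be the posterior at $\br$. Two independent samples from $\pi_{\bar\br}$ have the same joint law as $(\bx,\bx')$. So, with probability tending to one, $\pi_{\bar\br}\otimes\pi_{\bar\br}$ gives the set \eqref{eq:bad} mass at most $e^{-cN/2}$. Moreover,
\[
d\pi_{\br}/d\pi_{\bar\br}\le\exp\big(4\rho\sqrt{2N}\,\|\br-\bar\br\|\big)=e^{o_P(N)}.
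\]
Hence that set has mass $o_P(1)$ also under $\pi_{\br}\otimes\pi_{\br}$ and $\pi_{\br}\otimes\pi_{\bar\br}$. It follows that $\|\eta(\br)\|^2$, $\|\bm m\|^2$ and $\RE\eta(\br)^\HH\bm m$ are all $\approx Nq$, and that the second moment of $\pi_{\br}$ is $\approx Nv_0$. This proves (a).

For (b), $\RE\bx^\HH\bx'/N\to q$ in $L^2$. Taking conditional expectations gives the same limit for $\RE\bx^\HH\bm m/N$ and $\|\bm m\|^2/N$. This proves the first claim. Let $\bm\Sigma$ be the real $2N\times2N$ posterior covariance matrix. Then
\[
\E\,\mathrm{tr}\,\bm\Sigma^2=\E\big[\RE(\bx-\bm m)^\HH(\bx'-\bm m)\big]^2=o(N^2).
\]
So $\|\bm\Sigma\|=o_P(N)$, and the second claim follows from Chebyshev's inequality.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:se}}
The matrix $\bG=[\bA,\ \bm n/(\sigma\sqrt M)]$ has IID $\CN(0,1/M)$ entries, and $\|\bG\|=O_P(1)$. Put $\bq^t=(\bx-\bs^t,\sigma\sqrt M)$ and $\bh^t=\bG^\HH\be^t-\bq^t$. Then
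\[
\be^t=\bG\bq^t+b_t\be^{t-1},
\]
and the first $N$ entries of $\bh^t$ form $\br^t-\bx$. Let $\tau_t^2=1/\rho_t$, $\rho_{-1}=0$ and $\alpha_t=\rho_{t-1}/\rho_t$. Vectors with negative index are zero.

We show by induction that
\begin{equation}\label{eq:ind}
\begin{aligned}
\be^t&\simeq\alpha_t\be^{t-1}+\tau_t\sqrt{1-\alpha_t}\,\bm\xi^t,\\
\bh^t&\simeq\alpha_t\bh^{t-1}+\tau_t\sqrt{1-\alpha_t}\,\bm\zeta^t,
\end{aligned}
\end{equation}
where each of $\bm\xi^t,\bm\zeta^t$ is standard Gaussian and independent of $\bx$ and of everything generated before it. The second line gives
\[
\rho_t\bh^t\simeq\sum_{k\le t}\sqrt{\rho_k-\rho_{k-1}}\,\bm\zeta^k .
\]
Thus $\br^t\simeq\bar\br^t\equiv\bY_{\rho_t}/\rho_t$ for an observation path $\bY$ of $\bx$. Together with Lemma~\ref{le:stab}, this proves the theorem.

Assume \eqref{eq:ind} for all indices below $t$. For $1\le k\le t$, Lemma~\ref{le:stab}(a) lets us replace $\bs^k$ by $\E\{\bx\mid\bar\br^{k-1}\}$ and $b_k$ by $\beta\rho_{k-1}v_k$. We claim that
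\begin{subequations}\label{eq:gram}
\begin{align}
(\bq^j)^\HH\bq^k&\approx M\tau^2_{\max(j,k)},&&j,k\le t,\label{eq:g1}\\
(\be^j)^\HH\be^k&\approx M\tau^2_{\max(j,k)},&&j,k<t,\label{eq:g2}\\
(\bh^j)^\HH\bq^k&\approx-b_k(\be^j)^\HH\be^{k-1},&&j<t,\ k\le t.\label{eq:g3}
\end{align}
\end{subequations}
Lemma~\ref{le:stab}(b) gives \eqref{eq:g1}, and the induction hypothesis gives \eqref{eq:g2}. In \eqref{eq:g3} both sides are $\approx0$ if $k=0$. If $j\le k-1$, Lemma~\ref{le:stab}(b) gives
\[
(\bar\br^j-\bx)^\HH(\bx-\bs^k)\approx-Nv_k\approx-Mb_k\tau_{k-1}^2 .
\]
If $j>k-1$, then $\bh^j\simeq(\rho_{k-1}/\rho_j)\bh^{k-1}$ plus independent Gaussian noise, which multiplies this value by $\tau_j^2/\tau_{k-1}^2$. This proves \eqref{eq:g3}.

Suppose first that $v_0>\dots>v_t$. Then the limiting Gram matrices in \eqref{eq:g1} and \eqref{eq:g2} are non-singular. The vector $\bp=\bq^t-\alpha_t\bq^{t-1}$ satisfies $(\bq^j)^\HH\bp\approx0$ for $j<t$, and $\|\bp\|^2\approx M\tau_t^2(1-\alpha_t)$. Let $\bQ$ project onto the span of $\be^0,\dots,\be^{t-1}$. By Lemma~\ref{le:cond},
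\[
\bG\bp\simeq\bQ\bG\bp+\tau_t\sqrt{1-\alpha_t}\,\bm\xi^t .
\]
Here the Gaussian vector is completed by independent noise on the range of $\bQ$, which has bounded dimension. For $j<t$ we have $(\be^j)^\HH\bG\bp=(\bh^j+\bq^j)^\HH\bp$. So \eqref{eq:g3} gives
\[
\bQ\bG\bp\simeq-b_t\be^{t-1}+\alpha_tb_{t-1}\be^{t-2}.
\]
These terms cancel the Onsager terms in $\bw\equiv\be^t-\alpha_t\be^{t-1}$. This proves the first line of \eqref{eq:ind}.

Next let $\bP$ project onto the span of $\bq^0,\dots,\bq^t$. Since $(\be^j)^\HH\bw\approx0$ for $j<t$, Lemma~\ref{le:cond} gives
\[
\bG^\HH\bw\simeq\bP\bG^\HH\bw+\tau_t\sqrt{1-\alpha_t}\,\bm\zeta^t .
\]
For $k\le t$,
\[
(\bq^k)^\HH\bG^\HH\bw=(\be^k-b_k\be^{k-1})^\HH\bw\approx(\bq^k)^\HH\bp .
\]
Indeed, both sides are $\approx0$ for $k<t$ and $\approx M\tau_t^2(1-\alpha_t)$ for $k=t$. Hence $\bP\bG^\HH\bw\simeq\bp$. Since $\bh^t-\alpha_t\bh^{t-1}=\bG^\HH\bw-\bp$, the second line of \eqref{eq:ind} follows.

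Finally, suppose that $v_t=v_{t-1}$ for the first time. The argument for the first line still applies and gives $\bp\simeq\bm0$ and $\bw\simeq\bm0$. So $\bh^t\simeq\bh^{t-1}$. From then on $\rho_k$ and the limit of $b_k$ are constant. By \eqref{eq:amp}, Lemma~\ref{le:stab}(a) and $\|\bG\|=O_P(1)$, all later increments are $\simeq\bm0$. This is \eqref{eq:ind} with $\alpha_k=1$.

\section{Proof of Theorem \ref{th:main}(a)}\label{ap:ach}
\subsection{Making Room in the Tunnel}
We use two operations on a layering. \emph{Cutting} at $\gamma$ reveals $X$ at the threshold $\gamma$, and so sets $\omega_\Lambda$ to zero on $[\gamma,\infty)$. \emph{Thinning} by $\theta$ appends to $U_0$ a symbol that equals $X$ with probability $\theta$ and is an erasure otherwise, independently of the rest. It multiplies $\omega_\Lambda$ by $1-\theta$.

Take a feasible layering of area greater than $R$. Cutting it just below $\snr$ and thinning it slightly, we obtain $\Lambda$ and $\theta>0$ with
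\[
R(\Lambda)>R,\qquad\gamma_L<\snr,\qquad\omega_\Lambda\le(1-\theta)\psi .
\]
Fix $r<1$ with $rR(\Lambda)>R$. By \cite{GI}, there are $\delta>0$ and arbitrarily long binary codes of rate at least $r$ that can be encoded, and decoded from any fraction $\delta$ of bit errors, in linear time. These are the outer codes. We may assume $\epsilon<0.4$.

\subsection{The Inner Code}
Build a random superposition code of length $n$. Draw one sequence IID from $P_{U_0}$. For each choice of the first $l-1$ layers, draw $\lceil e^{nR_l}\rceil$ sequences for layer $l$, symbol by symbol from $P_{U_l|U^{l-1}}$. The sequences of layer $L$ are the codewords. Take $R_l$ slightly below the $l$th term of \eqref{eq:RL}, or zero if that term vanishes, with $r\sum_lR_l>R$.

By the random coding theorem, applied layer by layer, layers $1,\dots,l$ can be decoded at any SNR $\rho\ge\gamma_l$ with average error probability tending to zero. For $\gamma_l\le\rho<\gamma_{l+1}$, decode these layers and then apply the scalar estimator $\E\{X\mid U^l,\sqrt\rho X+Z\}$ to each symbol. By the law of large numbers, the squared error per symbol tends to $\omega_\Lambda(\rho)$ in probability. Also, the empirical distribution of the codeword tends to $P_X$ in $W_2$, in probability.

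Choose a finite grid $g_1<\dots<g_J=\gamma_L$ with $\psi(g_1)>2$ and $(1-\theta)\psi(g_i)<\psi(g_{i+1})$. Fix a codebook for which the convergence statements above hold, on average over the message, at all grid points. For large $n$, at least half of the messages satisfy them individually with failure probability $o(1)$. These messages have distinct codewords. Keep as many of them as possible subject to their number being a power of two, say $2^k$, and call the resulting code $\cC_0$.

Every codeword of $\cC_0$ is within $W_2$-distance $\epsilon$ of $P_X$, so its squared norm is at most $2n$. Projecting the estimates onto the ball of radius $\sqrt{2n}$ gives $\omega_{\cC_0}(g_i)\le\omega_\Lambda(g_i)+o(1)$. Since $\omega_{\cC_0}$ is non-increasing, we can fix $n$ such that
\begin{equation}\label{eq:tunnel}
\omega_{\cC_0}(\rho)<\psi(\rho)\quad\text{for }0<\rho\le\gamma_L .
\end{equation}
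We can also ensure that $rk\log2>nR$, and that nearest-codeword decoding of $\cC_0$ has error probability below $\delta/4$ at every SNR $\rho\ge\gamma_L$.

\subsection{Concatenation}
Encode the message with the outer code and pad it to a multiple of $k$ bits. Add a uniformly random binary vector known to both ends, and map each group of $k$ bits into $\cC_0$. The rate exceeds $R$ for large $N$. The bound on $W_2$ holds by convexity of $W_2^2$.

The transmitted vector is uniform on a Cartesian power of $\cC_0$. Run \eqref{eq:amp} with the APP decoder of this power, which acts block by block in $O(N)$ operations. Proposition~\ref{pr:reg}(a) and Theorem~\ref{th:se} apply with $\bar\omega=\omega_{\cC_0}$. The sequence $\rho_t$ increases to a solution of $\omega_{\cC_0}=\psi$. By \eqref{eq:tunnel}, some fixed $t$ has $\rho_t>\gamma_L$.

Decode each block of $\br^t$ to the nearest inner codeword. The boundaries of the decision regions have measure zero. So there is $\kappa>0$ such that a block of $\bx+\rho_t^{-1/2}\bz$ is within distance $\kappa$ of a wrong region with probability below $\delta/2$. By Theorem~\ref{th:se}, only $o_P(N)$ blocks of $\br^t$ differ from those of this vector by $\kappa$ or more. With probability tending to one, the fraction of wrong bits is therefore below $\delta$, and the outer decoder succeeds. By averaging, a fixed value of the added binary vector performs at least as well.

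\section{Proofs of Theorem \ref{th:main}(b) and Proposition \ref{pr:single}}\label{ap:conv}
Suppose that the success probability stays above $2c>0$ along a subsequence. Keep the codewords whose own success probability is at least $c$ and whose empirical distribution is within $o(1)$ of $P_X$ in $W_2$. A fraction at least $c/2$ remains, so the asymptotic rate is unchanged. Call this subcode $\cC$. Its codewords satisfy $\|\bx\|^2=N(1+o(1))$. All estimates below are uniform over $\bx\in\cC$.

We first bound the SNR that the queries can collect. We then simulate the receiver from an AWGN observation path, and deduce that $\omega_\cC$ lies asymptotically below $\psi$.

\subsection{The SNR Collected by the Queries}
After at most doubling $T$, we may assume that right queries $\bA\bu$ and left queries $\bA^\HH\bw$ alternate, and that $T\ge1$. By Gram--Schmidt, we may assume that the $\bu$'s are orthonormal, and likewise the $\bw$'s.

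Fix $\bx$. At any stage, let $\bP$ and $\bQ$ project onto the spans of the previous $\bu$'s and $\bw$'s, and put
\[
\bx_\perp=\bP^\perp\bx,\quad\tau^2=\sigma^2+\frac{\|\bx_\perp\|^2}M,\quad\be=\bQ^\perp(\by-\bA\bP\bx).
\]
A subscript $t$ indicates the value after $t$ queries. Note that $\be=\bQ^\perp(\bA\bx_\perp+\bm n)$, so $\|\be\|\le\|\bA\|\|\bx\|+\|\bm n\|$.

Apply Lemma~\ref{le:cond} to $\bG=[\bA,\ \bm n/(\sigma\sqrt M)]$, regarding $\by=\bG(\bx,\sigma\sqrt M)$ as a first right query. Given $\bx$ and $\by$, the last entry of $\bG^\HH\bw$ is determined by $\bA^\HH\bw$. So the receiver's information is exactly that of the lemma. Given the past, the new part of the next answer has the law
\begin{align}
\bP^\perp\bA^\HH\bw&\sim\CN\Big(\chi\bx_\perp,\ \frac1M\Big(\bP^\perp-\frac{\bx_\perp\bx_\perp^\HH}{M\tau^2}\Big)\Big),\label{eq:left}\\
\bQ^\perp\bA\bu&\sim\CN\Big(\frac{\bx^\HH\bu}{M\tau^2}\,\be,\ \frac{1-a}M\bQ^\perp\Big),\label{eq:right}
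\end{align}
where $\chi=\be^\HH\bw/(M\tau^2)$ and $a=|\bx^\HH\bu|^2/(M\tau^2)$. The rest of the answer is determined by earlier answers.

Thus a left query resembles an AWGN observation of $\bx$ at SNR $M|\chi|^2$. Let $\lambda_t$ be the sum of $M|\chi|^2$ over the left queries among the first $t$.

\begin{lemma}\label{le:budget}
We have $\E\lambda_T\le\snr$ and $\max_{t\le T}(\lambda_t-\tau_t^{-2})\le o_P(1)$.
\end{lemma}
\begin{IEEEproof}
Consider
\[
\Xi_t=\lambda_t+\frac{\|\be_t\|^2}{M\tau_t^4}-\frac1{\tau_t^2}.
\]
Since $\by\sim\CN(\bm0,\tau_0^2\bm I)$, the variable $\Xi_0$ has mean zero and variance $O(1/N)$. A left query does not change $\tau$ and removes $|\bw^\HH\be|^2$ from $\|\be\|^2$. So it does not change $\Xi$.

A right query multiplies $\tau^2$ by $1-a$ and subtracts $(\bu^\HH\bx)\bQ^\perp\bA\bu$ from $\be$. By \eqref{eq:right}, it adds to $\bm f=\be/\tau^2$ a vector $\bm g\sim\CN(\bm0,d\,\bQ^\perp)$, where $d=a/(\tau^2(1-a))$. This $d$ is exactly the increment of $\tau^{-2}$. So $\Xi$ changes by
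\[
\frac{2\,\RE\bm f^\HH\bm g+\|\bm g\|^2}M-d .
\]
This increment has non-positive conditional mean, and conditional variance at most $2d\|\bm f\|^2/M^2+d^2/M$. The $d$'s sum to at most $\snr$, and $\E\max_t\|\bm f_t\|^2=O(N)$. Hence $\Xi_t$ is a supermartingale whose martingale part has variance $O(1/N)$. Doob's inequality and $\lambda_t-\tau_t^{-2}\le\Xi_t$ finish the proof.
\end{IEEEproof}

\subsection{Simulation from an AWGN Channel}
The laws \eqref{eq:left} and \eqref{eq:right} involve a few scalars that depend on $\bx$. For a left query take $\theta=\sqrt{MN}\chi$. For a right query take
\[
\theta_1=\bu^\HH\bx,\quad\theta_2=\bx^\HH\bu/\tau^2,\quad\theta_3=\sqrt M\log(1-a).
\]
Their squared moduli, summed over all queries, have expectation $O(N)$. For $\theta$ this follows from Lemma~\ref{le:budget}. For $\theta_1$ and $\theta_2$ it follows, surely, from orthonormality. For $\theta_3$ it follows from $\prod(1-a)\ge\sigma^2/\tau_0^2$.

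Just before each answer, generate a \emph{hint} $\hat\theta=\theta+\nu$ for each of its scalars, with independent $\nu\sim\CN(0,1)$. The receiver does not use the hints. Let $\mathsf Q_{\bx}$ be the joint law of the receiver's randomness, $\by$, the hints and the answers. From the hints form
\[
\hat\chi=\frac{\hat\theta}{\sqrt{MN}},\quad\hat\bx=\sum\hat\theta_1\bu,\quad\hat\be=\bQ^\perp(\by-\bA\hat\bx),
\]
where the sum is over the right queries already answered. Let $\hat\lambda_t$ be defined as $\lambda_t$, with $\hat\chi$ in place of $\chi$.

Now consider a simulator that sees only an observation path $\bY$ of $\bx$. It runs the receiver on the following artificial data.
\begin{itemize}
\item It draws $\by$ from $\CN(\bm0,(\beta+\sigma^2)\bm I)$ and each hint from $\CN(0,N/T)$.
\item For a right query, it draws the new part of the answer from $\CN\big(\hat\theta_2\hat\be/M,\ M^{-1}e^{\RE\hat\theta_3/\sqrt M}\bQ^\perp\big)$.
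\item For a left query, it reads the next increment of $\bY$, of duration $\Delta=M|\hat\chi|^2$, and multiplies it by $(\hat\chi/\Delta)\bP^\perp$. The result has law $\CN(\hat\chi\bx_\perp,\bP^\perp/M)$.
\end{itemize}
After $t$ queries it has read the path up to time $\hat\lambda_t$. Let $\mathsf P_{\bx}$ be the law of the simulated data.

\begin{lemma}\label{le:kl}
$D(\mathsf Q_{\bx}\|\mathsf P_{\bx})=o(N)$.
\end{lemma}
\begin{IEEEproof}
Use the chain rule and the formula for the divergence between Gaussian laws. The vector $\by$ contributes $o(N)$. A hint contributes at most $\log(N/T)+(1+\E|\theta|^2)T/N$. So all hints contribute $O(T\log(N/T)+T)$.

The covariances of a left answer differ in one direction only, by the factor $\sigma^2/\tau^2$. Its contribution is at most $\log(\tau_0^2/\sigma^2)+\E|\nu|^2\|\bx\|^2/N=O(1)$.

For a right answer, put $\mu=e^{-\RE\nu_3/\sqrt M}$. The contribution is at most
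\[
M\,\E(\mu-1-\log\mu)+\E\,\frac{\mu\,\|\theta_2(\be-\hat\be)-\nu_2\hat\be\|^2}{M(1-a)} .
\]
The first term equals $M(e^{1/4M}-1)\le1$. In the second, $1-a\ge\sigma^2/\tau_0^2$. Under $\mathsf Q_{\bx}$ the noises $\nu$ are independent of $\bA$, $\bm n$ and the queries. Given the latter, $\be-\hat\be=\bQ^\perp\bA\sum\nu_1\bu$ has mean square norm at most $T\|\bA\|^2$. Also $\sum|\theta_2|^2=O(N)$ and $\E\|\hat\be\|^2=O(N)$. The second terms therefore sum to $O(T)$.

The total is $o(N)$ because $T=o(N)$.
\end{IEEEproof}

Fix $\epsilon>0$. Let $S_{\bx}$ be the event that the receiver outputs $\bx$ and that, for all $t\le T$,
\[
\hat\lambda_t\le\tau_t^{-2}+\epsilon,\qquad\|\hat\bx_t-\bP_t\bx\|^2\le\epsilon N .
\]
Under $\mathsf Q_{\bx}$ we have $\sum|\nu|^2=o_P(N)$ and $\sqrt{\hat\lambda_t}\le\sqrt{\lambda_t}+(\sum|\nu|^2/N)^{1/2}$. So Lemma~\ref{le:budget} gives $\mathsf Q_{\bx}(S_{\bx})\ge c-o(1)$. The inequality $D(\mathsf Q\|\mathsf P)\ge\mathsf Q(S)\log(1/\mathsf P(S))-\log2$ and Lemma~\ref{le:kl} then give
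\begin{equation}\label{eq:rare}
\mathsf P_{\bx}(S_{\bx})\ge e^{-o(N)}.
\end{equation}

For $\rho>\epsilon$, define a randomized estimator as follows. Run the simulator until a hint first makes $\hat\lambda_t>\rho$. Stop before answering that query, and output the current $\hat\bx$. If this never happens, output the receiver's decision. The estimator uses the path only up to time $\rho$.

On $S_{\bx}$, stopping early forces $\tau^{-2}>\rho-\epsilon$. In either case the squared error is therefore at most
\begin{equation}\label{eq:err}
N\big(\psi(\rho-\epsilon)+\epsilon+o(1)\big).
\end{equation}
For $\rho=\snr+2\epsilon$, early stopping is impossible on $S_{\bx}$, and the output is exactly $\bx$.

\subsection{From Rare Success to MMSE}
\begin{lemma}\label{le:rare}
Let $\|\bx\|^2\le2N$ on $\cC$, let $\kappa=o(N)$, and let $\tilde\bx$ be a randomized function of the path up to time $\rho$.

\emph{(a)} If $\Pr(\|\bx-\tilde\bx\|^2\le Nv\mid\bx)\ge e^{-\kappa}$ for every $\bx\in\cC$, then $\omega_\cC(\rho+\delta)\le v+o(1)$ for each fixed $\delta>0$.

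\emph{(b)} If $\Pr(\tilde\bx=\bx\mid\bx)\ge e^{-\kappa}$ for every $\bx\in\cC$, then $\log|\cC|\le I_\cC(\rho)+o(N)$.
\end{lemma}
\begin{IEEEproof}
Let $\E'$ be the expectation under which $\bx$ is uniform and, given $\bx$, everything else is conditioned on the stated event. The density of this law with respect to the original one is at most $e^\kappa$. The information density at SNR $s$ is
\[
\ell_s=-\log\frac1{|\cC|}\sum_{\bm c\in\cC}e^{2\RE(\bm c-\bx)^\HH\bm B_s-s\|\bm c-\bx\|^2}.
\]
Given $\bx$, it is $O(\sqrt N)$-Lipschitz in $\bm B_s$. Gaussian concentration gives $\E'\ell_s=I_\cC(s)+o(N)$ for fixed $s$.

For (a), let $\bm D=\bY_{\rho+\delta}-\bY_\rho$, and let $\tilde p$ be the density of $\CN(\delta\tilde\bx,\delta\bm I)$. Then
\[
\ell_{\rho+\delta}-\ell_\rho=\log\frac{p(\bm D\mid\bx)}{\tilde p(\bm D)}+\log\frac{\tilde p(\bm D)}{p(\bm D\mid\bY_\rho)} .
\]
The conditioning does not affect the noise after time $\rho$. So the first term has $\E'$-mean $\delta\,\E'\|\bx-\tilde\bx\|^2\le\delta Nv$. The ratio in the second term has mean one under the original law. By Jensen's inequality, that term has $\E'$-mean at most $\kappa$. Thus $I_\cC(\rho+\delta)-I_\cC(\rho)\le\delta Nv+o(N)$. By \eqref{eq:immse}, the left side is at least $\delta N\omega_\cC(\rho+\delta)$.

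For (b), note that $\log|\cC|-\ell_\rho=-\log p(\bx\mid\bY_\rho)$. By Jensen's inequality, its $\E'$-mean is at most
\[
\kappa+\log\E\big[\bm1\{\tilde\bx=\bx\}/p(\bx\mid\bY_\rho)\big]\le\kappa .
\]
\end{IEEEproof}

Apply the lemma to \eqref{eq:rare} and \eqref{eq:err}, and let $\epsilon$ and $\delta$ tend to zero after $N\to\infty$. We obtain $\limsup_N\omega_\cC(\rho)\le\psi(\rho)$ for all $\rho>0$, and
\[
N^{-1}\log|\cC|\le\int_0^{\snr}\omega_\cC+o(1).
\]
By Proposition~\ref{pr:single}, the rate is at most $R^*+o(1)$. This contradiction proves Theorem~\ref{th:main}(b).

\subsection{Proof of Proposition \ref{pr:single}}\label{ap:single}
Let $J$ be a uniform index and let $X_N=x_J$. Generate $X\sim P_X$ from $X_N$, independently of the rest, with $\E|X-X_N|^2\to0$. Fix $L$, and put $\delta=\snr/(L+1)$ and $\gamma_l=l\delta$. For $l<L$, let $U_l$ consist of $J$ and the observation paths of all coordinates other than $J$ up to time $\gamma_{l+1}$. These variables define a layering $\Lambda_N$ of $X$.

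For $s\le\gamma_{l+1}$, comparing the available observations gives
\begin{equation}\label{eq:sand}
\omega_\cC(\gamma_{l+1})\le\mmse(X_N\mid U^l,\sqrt sX_N+Z)\le\omega_\cC(s).
\end{equation}
By \eqref{eq:lip} and the I-MMSE relation, the integral of the middle term over any subinterval of $[0,\snr]$ changes by $o(1)$ when $X_N$ is replaced by $X$. For large $N$ we have $\omega_\cC\le2$. So the lower bound in \eqref{eq:sand} gives
\[
R(\Lambda_N)\ge\delta\sum_{l=1}^L\omega_\cC(\gamma_l)-o(1)\ge\int_0^{\snr}\omega_\cC-2\delta-o(1).
\]

Integrating the upper bound over $[\rho-h,\rho]$ gives $\omega_{\Lambda_N}(\rho)\le\omega_\cC(\rho-h)+o(1)$ for fixed $0<h<\rho<\gamma_L$. Hence $\limsup_N\omega_{\Lambda_N}(\rho)\le\psi(\rho)$. The functions $\omega_{\Lambda_N}$ are non-increasing and at most one, while $\psi$ is continuous and bounded away from zero on $(0,\gamma_L]$. So thinning by any fixed $\theta>0$ makes $\Lambda_N$ feasible for large $N$. Therefore
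\[
R^*\ge(1-\theta)\Big(\limsup_N\int_0^{\snr}\omega_\cC-2\delta\Big).
\]
Let $\theta\to0$ and $L\to\infty$.

\section{Proof of Theorem \ref{th:cap}}\label{ap:cap}
Put $g(\rho)=1/\rho-\beta\omega(\rho)$. The fixed points are the solutions of $g(\rho)=\sigma^2$. The function $g$ is non-increasing exactly when $\beta\le\beta_c$.

\subsection{Proof of Part (a)}
Condition \eqref{eq:suff} says that $s-\phi(\omega(s))$ is non-decreasing for $s\ge\rho^*$. Substituting $s=\omega^{-1}(\psi(\rho))$, we see that
\[
t(\rho)=\omega^{-1}(\psi(\rho))-\rho
\]
is non-decreasing on $[\rho^*,\snr)$, with $t(\rho^*)=0$.

Take thresholds $\rho^*=\gamma_1<\dots<\gamma_L<\snr$, and let $U_0$ be constant. For $1\le l<L$, let $U_l$ be one and the same independent observation path of $X$, read up to time $t(\gamma_{l+1})$. On $(0,\rho^*)$ we have $\omega_\Lambda=\omega\le\psi$. On $[\gamma_l,\gamma_{l+1})$ we have $\omega_\Lambda(\rho)=\omega(\rho+t(\gamma_{l+1}))$, and so
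\[
\psi(\gamma_{l+1})\le\omega_\Lambda(\rho)\le\omega(\rho+t(\rho))=\psi(\rho).
\]
Thus $\Lambda$ is feasible. Refining the thresholds gives
\[
R^*\ge\int_0^{\rho^*}\omega+\int_{\rho^*}^{\snr}\psi\ge C .
\]
Equality follows from \eqref{eq:chain}.

If $\beta\le\beta_c$ and $s\ge\rho^*$, then $g(s)\le\sigma^2$. Hence $\beta|\omega'(s)|\le s^{-2}\le(\beta\omega(s)+\sigma^2)^2$, which is \eqref{eq:suff}.

\subsection{Proof of Part (b)}
For a distribution $\pi$ on the support of $P_X$, let
\[
S_\pi(u,\rho)=\sum_x\pi(x)e^{2\RE(x^*u)-\rho|x|^2}.
\]
With $S=S_{P_X}$, the mutual information at SNR $\rho$ is $\rho$ minus the integral of $S\log S$ against the $\CN(0,\rho)$ density in $u$. For complex $\rho$ near the positive axis, all terms of $S$ lie in a fixed sector of the right half-plane. So this integral is analytic in $\rho$, and $g$ is real-analytic on $(0,\infty)$.

For a finite constellation, $\omega'$ is bounded and $\omega$ decays exponentially. Thus $g$ is decreasing near zero, positive for large $\rho$, and tends to zero at infinity. Since $\beta>\beta_c$, it is increasing somewhere. It therefore has a local maximum with positive value. By analyticity it has a highest local maximum, which is strict. Let this be at $\rho_2$, with value $\sigma_c^2$. Choose $\rho_1<\rho_2$ with $g(\rho_1)<\sigma_c^2$.

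If $\sigma^2>\sigma_c^2$, the fixed point is unique, since two solutions would force a local maximum of value at least $\sigma^2$. In particular $C=\int_0^{\snr}\omega^*$. We show that $R^*<C$ when $\sigma^2$ is close enough to $\sigma_c^2$.

Suppose instead that $R^*=C$ along a sequence $\sigma_k^2\downarrow\sigma_c^2$. Let $\psi_k$ and $\psi_c$ be the corresponding functions $\psi$. Then $\psi_k\le\psi_c$, $\psi_k\to\psi_c$, and
\[
\psi_c(\rho_1)<\omega(\rho_1),\qquad\psi_c(\rho_2)=\omega(\rho_2).
\]
There are feasible layerings $\Lambda_k$ for which the non-negative function $\min\{\omega,\psi_k\}-\omega_{\Lambda_k}$ has integral tending to zero. Average over $[\rho_2,\rho_2+h]$, use monotonicity, and let $h\to0$. This gives $\omega_{\Lambda_k}(\rho_2)\to\omega(\rho_2)$.

Let $V_k$ be the collection of layers of $\Lambda_k$ revealed at SNR $\rho_1$, and let $\pi_k$ be the conditional law of $X$ given $V_k$. Write $\eta_\pi$ for the conditional mean at SNR $\rho$ under the prior $\pi$. By orthogonality,
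\[
\omega(\rho)-\mmse(X\mid V_k,\sqrt\rho X+Z)=\E D_\rho(\pi_k),
\]
where $D_\rho(\pi)$ is the mean of $|\eta_\pi-\eta_{P_X}|^2$ when the input has law $\pi$.

The function $D_\rho$ is continuous on the simplex and vanishes only at $P_X$. Indeed, $\eta_\pi$ is a multiple of the gradient of $\log S_\pi$ in $u$. So $D_\rho(\pi)=0$ makes $S_\pi$ proportional to $S$, and distinct exponentials are linearly independent.

We have $\E D_{\rho_2}(\pi_k)\le\omega(\rho_2)-\omega_{\Lambda_k}(\rho_2)\to0$. By compactness, $\pi_k\to P_X$ in probability. Hence $\E D_{\rho_1}(\pi_k)\to0$, that is, $\omega_{\Lambda_k}(\rho_1)\to\omega(\rho_1)$. This contradicts $\omega_{\Lambda_k}(\rho_1)\le\psi_c(\rho_1)<\omega(\rho_1)$.

\section{Proof of Theorem \ref{th:qpsk}}\label{ap:qpsk}
Write $X=(B_1+\mathrm iB_2)/\sqrt2$ with $B_j=\pm1$. Each $B_j$ passes through a real AWGN channel of SNR $\rho$.

Suppose that a sign $B$ has mean $m$ and variance $w=1-m^2$. Put $z=\sqrt\rho(\sqrt\rho B+G)$. The posterior variance of $B$ is $w/(\cosh z+m\sinh z)^2$. The density of $z$ with respect to $\mathcal N(0,\rho)$ is $e^{-\rho/2}(\cosh z+m\sinh z)$. Multiplying these and symmetrizing in $z$ shows that the MMSE of $B$ is $f(\rho,w)$.

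\begin{lemma}\label{le:mgl}
For $0<s\le\rho$, there is an increasing concave function $\Gamma$ such that $f(\rho,w)=\Gamma(f(s,w))$ for all $w\in[0,1]$.
\end{lemma}
\begin{IEEEproof}
We must show that $\partial_wf(\rho,w)/\partial_wf(s,w)$ is non-increasing in $w$. By \eqref{eq:f}, this ratio is a constant times the mean of $\exp\big(z^2(1/s-1/\rho)/2\big)$ under the probability density on $z\ge0$ proportional to
\[
\frac{\cosh z}{(1+w\sinh^2z)^2}\,e^{-z^2/2s}.
\]
For $w'>w$, the ratio of the density at $w'$ to the density at $w$ is decreasing in $z$. The function being averaged is non-decreasing in $z$. So its mean is non-increasing in $w$.
\end{IEEEproof}

Put $\bar w(\rho)=\min_{0<s\le\rho}w(s)$. The function $w$ is continuous and equals one near zero, so $\bar w$ is well defined and continuous.

\emph{Upper bound.} Let $\Lambda$ be feasible and let $s\le\rho$. Choose $J\in\{1,2\}$ uniformly. Let $W$ be the conditional variance of $B_J$ given $J$, the layers revealed at SNR $s$, and the observation of the other sign at SNR $s$. This side information is independent of the noise on $B_J$. So
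\[
\E f(s,W)=\omega_\Lambda(s)\le\omega^*(s)=f(s,w(s)).
\]
At SNR $\rho$ at least this side information is available, so $\omega_\Lambda(\rho)\le\E f(\rho,W)$. By Lemma~\ref{le:mgl} and Jensen's inequality, $\omega_\Lambda(\rho)\le f(\rho,w(s))$. Minimizing over $s$ and integrating bounds $R^*$ by the right side of \eqref{eq:qpsk}.

\emph{Lower bound.} The output of a binary symmetric channel with crossover probability $p$ leaves a uniform sign with conditional variance $4p(1-p)$. Take thresholds with $\gamma_L<\snr$. Pass $B_1$ and $B_2$ through independent cascades of such channels, so that $X-U_{L-1}-\dots-U_0$ is a Markov chain and $U_l$ leaves each sign with variance $\bar w(\gamma_{l+1})$. This is possible because $\bar w$ is non-increasing. On $[\gamma_l,\gamma_{l+1})$,
\[
\omega_\Lambda(\rho)=f(\rho,\bar w(\gamma_{l+1}))\le f(\rho,w(\rho))\le\psi(\rho).
\]
So $\Lambda$ is feasible. Refining the thresholds proves \eqref{eq:qpsk}.

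\emph{Criterion for $R^*=C$.} If $R^*=C$, then \eqref{eq:chain} and \eqref{eq:qpsk} force $\bar w=w$ almost everywhere, and so everywhere by continuity. Conversely, suppose that $w$ is non-increasing. Then $R^*=\int_0^{\snr}\omega^*$, and the set $\{\omega\le\psi\}=\{w=1\}$ is an initial interval. So this integral is one of the quantities minimized in \eqref{eq:C}, and $R^*=C$.

\begin{thebibliography}{99}
\bibitem{DMM} D. L. Donoho, A. Maleki, and A. Montanari, ``Message-passing algorithms for compressed sensing,'' \emph{Proc. Natl. Acad. Sci. USA}, vol. 106, 2009.
\bibitem{LLMP} L. Liu, C. Liang, J. Ma, and L. Ping, ``Capacity optimality of AMP in coded systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021; arXiv:1901.09559.
\bibitem{LLP} L. Liu, S. Liang, and L. Ping, ``On capacity optimality of OAMP: Beyond IID sensing matrices and Gaussian signaling,'' arXiv:2108.08503.
\bibitem{RM} L. Liu, Y. Chi, S. Huang, and Z. Zhang, ``Random multiplexing,'' arXiv:2512.24087.
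\bibitem{RGV} C. Rush, A. Greig, and R. Venkataramanan, ``Capacity-achieving sparse superposition codes via approximate message passing decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{RHV} C. Rush, K. Hsieh, and R. Venkataramanan, ``Capacity-achieving spatially coupled sparse superposition codes with AMP decoding,'' arXiv:2002.07844.
\bibitem{Yan} H. Yan, L. Liu, Y. Liu, B. \c{C}akmak, and G. Caire, ``Capacity-region-achieving sparse regression codes for MIMO multiple-access channels,'' arXiv:2604.11062.
\bibitem{Bol} E. Bolthausen, ``An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model,'' \emph{Commun. Math. Phys.}, vol. 325, 2014.
\bibitem{BM} M. Bayati and A. Montanari, ``The dynamics of message passing on dense graphs, with applications to compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{BMN} R. Berthier, A. Montanari, and P.-M. Nguyen, ``State evolution for approximate message passing with non-separable functions,'' \emph{Inf. Inference}, vol. 9, 2020.
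\bibitem{Kunde} V. T. Kunde, A. Mirri, J.-F. Chamberland, and E. Paolini, ``Complex approximate message passing with non-separable denoising,'' arXiv:2604.21115.
\bibitem{Cakmak} B. \c{C}akmak, H. Yan, A. Fengler, G. Caire, and L. Liu, ``An orthogonal approximate message passing framework for multiuser communications,'' arXiv:2606.26777.
\bibitem{CMW} M. Celentano, A. Montanari, and Y. Wu, ``The estimation error of general first order methods,'' in \emph{Proc. COLT}, 2020.
\bibitem{MW} A. Montanari and Y. Wu, ``Statistically optimal first order algorithms: A proof via orthogonalization,'' arXiv:2201.05101.
\bibitem{FJSW} D. Fu, C. Jones, Y. Sohn, and A. S. Wein, ``Degree-$o(n)$ optimality of approximate message passing,'' arXiv:2611.35830.
\bibitem{SER} M. Simchowitz, A. El Alaoui, and B. Recht, ``Tight query complexity lower bounds for PCA via finite sample deformed Wigner law,'' in \emph{Proc. STOC}, 2018.
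\bibitem{TW} H. Tyagi and S. Watanabe, ``Strong converse using change of measure arguments,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
\bibitem{BS} R. Bustin and S. Shamai, ``MMSE of `bad' codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{Forney} G. D. Forney, Jr., \emph{Concatenated Codes}. MIT Press, 1966.
\bibitem{WZ} A. D. Wyner and J. Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, 1973.
\bibitem{Jeon} C. Jeon, R. Ghods, A. Maleki, and C. Studer, ``Optimality of large MIMO detection via approximate message passing,'' in \emph{Proc. IEEE ISIT}, 2015; arXiv:1510.06095.
\bibitem{GWSV} D. Guo, Y. Wu, S. Shamai, and S. Verd\'u, ``Estimation in Gaussian noise: Properties of the minimum mean-square error,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
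\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{PV} D. P. Palomar and S. Verd\'u, ``Gradient of mutual information in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{RP} G. Reeves and H. D. Pfister, ``The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{BKMMZ} J. Barbier, F. Krzakala, N. Macris, L. Miolane, and L. Zdeborov\'a, ``Optimal errors and phase transitions in high-dimensional generalized linear models,'' \emph{Proc. Natl. Acad. Sci. USA}, vol. 116, 2019.
\bibitem{GI} V. Guruswami and P. Indyk, ``Linear-time encodable/decodable codes with near-optimal rate,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\end{thebibliography}
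\end{document}
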